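\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}

\title{The Randomized Competitive Ratio of\\ Online Scheduling with Rejection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal asymptotic competitive ratio of randomized online scheduling with rejection on identical machines: it is $\frac{1}{1-\omega}\approx 2.31023$, where $\omega e^{\omega}=1$.
The deterministic ratio, about $2.61803$, has been known for thirty years [Bartal, Leonardi, Marchetti-Spaccamela, Sgall, and Stougie, SODA 1996], but it was open whether randomization lowers it.
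We also show that the optimal ratio on $m$ machines lies $\Theta(1/\log m)$ below its limit.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In online scheduling with rejection, a list of jobs must be served by $m$ identical machines.
Each job comes with a size and a penalty.
Before seeing the next job, the algorithm must either place the current one on a machine for good or reject it and pay the penalty.
Its cost is the makespan of the accepted jobs plus the penalties of the rejected ones.
The competitive ratio compares this cost, in expectation, with the cost of the best offline solution.

Bartal et al.~\cite{bartal2000} introduced the problem and solved its deterministic version for large $m$.
They gave an algorithm with ratio $1+\phi\approx2.61803$, where $\phi$ is the golden ratio, and proved that no smaller constant is possible for all $m$.
On two machines they obtained the optimal ratio $\phi$.

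Much less was known about randomized algorithms; see the survey of Sgall~\cite{sgall1998}.
Seiden~\cite{seiden2000} achieved the ratios $1.5$, $1.83579$, and $2.05441$ for $m=2,3,4$.
He also gave an algorithm that beats the one of Bartal et al.\ for $5\le m\le1000$, and conjectured that it does so for every $m$.
To our knowledge, no ratio bounded away from $1+\phi$ had been proved for large $m$.
The best lower bound was inherited from scheduling without rejection, where the bound $\frac{e}{e-1}$ of Chen, van Vliet, and Woeginger~\cite{chen1994} and Sgall~\cite{sgall1997} was recently raised to about $1.58338$ by Lin~\cite{lin2026}.

\paragraph{Our Results.}
Write $R_m$ for the optimal randomized ratio on $m$ machines, and let $\omega\approx0.56714$ solve $\omega e^\omega=1$.
We show that
\[
    R_m=\frac{1}{1-\omega}-\Theta\Bigl(\frac{1}{\log m}\Bigr),
    \qquad\text{and}\qquad
    \sup_m R_m=\lim_{m\to\infty}R_m=\frac1{1-\omega}\approx2.31023.
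\]

A simple algorithm has ratio $\frac1{1-\omega}$ for every $m$ (Section~\ref{sec:warmup}).
It draws one random price and uses it to maintain a limit on the size of the jobs it accepts.
The rejected penalties are controlled by a concave function of the price, and the size limit is the derivative of that function.
With an exponential density for the price, the expectation of their sum can be computed exactly.

The matching lower bound needs only jobs of size one (Section~\ref{sec:lower}).
A short prefix that may end at any time makes the algorithm pay penalties.
Batches of growing length then confront it with a choice: if it accepts most of a batch, a closing batch pushes its makespan to two, and if it does not, it pays for that batch on all longer inputs.
This bound approaches its limit at rate $1/\log m$.
A refinement of our algorithm shows that no lower bound can converge faster (Section~\ref{sec:rate}).

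\paragraph{Additional Related Work.}
Several of our ingredients have earlier sources.
Bartal et al.~\cite{bartal2000} already compare the penalty of a job with its load, and their deterministic lower bound already uses growing batches of unit jobs to force makespan two.
The exponential distributions in both of our bounds come from randomized ski rental~\cite{karlin1994}.
Accepting a request when an offline optimum of the requests seen so far accepts it is the Copycat rule of Elmachtoub and Levi~\cite{elmachtoub2016}; we apply it to a one-dimensional relaxation with a random price.
Averaging over the stopping points of one sequence is the method of~\cite{chen1994,sgall1997}, and Lin~\cite{lin2026} averages over both stopping points and continuations by batches.

With preemption, Seiden~\cite{seiden2001} placed the deterministic ratio between $2.12457$ and $2.38743$.
Epstein and Zebedat-Haider~\cite{epstein2016} solved the deterministic problem for unit jobs on three machines.
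Baba et al.~\cite{baba2026} study the problem with predictions and review recent deterministic results for few machines.

\section{Preliminaries}\label{sec:preliminaries}

Let $m\ge2$.
An input $I$ lists jobs $1,\ldots,n$, where $n$ is not announced.
Job $j$ has size $p_j>0$ and penalty $w_j\ge0$.
The load of a machine is the total size of its jobs, and the makespan is the largest load.
The \emph{average load} of a set of jobs is its total size divided by $m$.
We write $\cost_A(I)$ for the makespan plus the penalties paid by algorithm $A$, and $\OPT(I)$ for the least cost of any solution.

A randomized algorithm $A$ has ratio $R$ if $\E[\cost_A(I)]\le R\OPT(I)$ for each fixed input $I$; that is, the adversary is oblivious.
The infimum of such $R$ over all online algorithms is $R_m$.
Since sizes and penalties can be scaled, allowing an additive constant would not affect our lower bound.
We use the easy direction of Yao's principle~\cite{yao1977}.

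\begin{observation}\label{obs:averaging}
Give finitely many inputs $I$ weights $\alpha_I\ge0$.
If $\sum_I\alpha_I\cost_A(I)\ge X$ for all deterministic online algorithms $A$, then $R_m\sum_I\alpha_I\OPT(I)\ge X$.
\end{observation}

\begin{proof}
A randomized algorithm is a distribution over deterministic ones, so its weighted expected cost is at least $X$.
If it has ratio $R$, the same quantity is at most $R\sum_I\alpha_I\OPT(I)$.
\end{proof}

List scheduling~\cite{graham1966} always chooses a machine of least load.
We need its usual guarantee and a variant.

\begin{observation}\label{obs:list}
Consider jobs with average load $L$ and largest size $P$, where $P=0$ if there are no jobs.
List scheduling has makespan at most $L+(1-\frac1m)P$.
For $0\le k<m$, any rule that always chooses one of the $k+1$ least loaded machines has makespan at most $\frac{L}{1-k/m}+P$.
\end{observation}

\begin{proof}
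When a job of size $p$ arrives, the loads sum to at most $mL-p$.
Hence the $(k+1)$-st smallest load is at most $\frac{mL-p}{m-k}$.
Adding $p$ gives both claims.
\end{proof}

Logarithms without a base are natural.
We set $\rho=\frac1{1-\omega}$ and will use the identities
\[
    e^{-\omega}=\omega,\qquad 1+\rho\omega=\rho,\qquad (\rho-1)e^{\omega}=\rho.
\]

\section{Warmup: Beating the Deterministic Ratio}\label{sec:warmup}

We begin with an algorithm that is randomized only in its choice of which jobs to accept.

\begin{theorem}\label{thm:upper}
For every $m\ge2$, we have $R_m\le\rho$.
\end{theorem}

Split the penalty of job $j$ into the two parts
\[
    u_j=\min\Bigl\{w_j,\frac{p_j}{2m}\Bigr\},\qquad v_j=w_j-u_j.
\]
For a price $\theta>0$ and $0\le j\le n$, define
\[
    T_j(x)=\sum_{i\le j:\;p_i>x}v_i,\qquad
    F_j(\theta)=\min_{x\ge0}\bigl(\theta x+T_j(x)\bigr).
\]
Here $x$ is a size limit, bought at price $\theta$ per unit, and each job above the limit costs $v_i$.
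The minimum is attained, and only at points of $\{0,p_1,\ldots,p_j\}$.
Let $y_j(\theta)$ be the largest minimizer.

The \emph{filter} with price $\theta$ lets job $j$ pass if $v_j>0$ and $p_j\le y_j(\theta)$, and rejects it otherwise.
This is an online rule.
Our algorithm draws $\theta\in(0,\omega]$ with density $(\rho-1)e^\theta$, which integrates to $\rho-(\rho-1)=1$.
It runs the filter with this price and list-schedules the jobs that pass.
We abbreviate $F=F_n$ and $y=y_n$.

\begin{lemma}\label{lem:filter}
For every $\theta>0$, all jobs that pass have size at most $y(\theta)$, and the values $v_j$ of the other jobs sum to at most $F(\theta)$.
For the random price,
\[
    \E\bigl[F(\theta)+y(\theta)\bigr]=\rho F(\omega).
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and let $f_j(x)=\theta x+T_j(x)$.
The difference $f_j(x)-f_{j-1}(x)$ equals $v_j$ for $x<p_j$ and $0$ otherwise, so it is nonnegative and nonincreasing in $x$.
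For $x<y_{j-1}$ this gives
\[
    f_j(x)-f_j(y_{j-1})\ge f_{j-1}(x)-f_{j-1}(y_{j-1})\ge0.
\]
Thus $y_j\ge y_{j-1}$, and a job $j$ that passes has $p_j\le y_j\le y_n$.

We always have $F_j\ge F_{j-1}$.
If job $j$ is rejected and $v_j>0$, then $p_j>y_j$, so $F_j=f_{j-1}(y_j)+v_j\ge F_{j-1}+v_j$.
Summing from $F_0=0$ proves the second claim.

Finally, $F$ is the minimum of finitely many affine functions of $\theta$, and $F'(\theta)=y(\theta)$ at all but finitely many points.
Taking $x=\max_jp_j$ shows that $F(\theta)\to0$ as $\theta\to0$.
Therefore
\[
    \E\bigl[F(\theta)+y(\theta)\bigr]
    =(\rho-1)\int_0^\omega\bigl(e^\theta F(\theta)\bigr)'\,d\theta
    =(\rho-1)e^\omega F(\omega)=\rho F(\omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an optimal solution, with makespan $C$ and set $Q$ of rejected jobs.
Put
\[
    U=\sum_{j\in Q}u_j,\qquad V=\sum_{j\in Q}v_j,\qquad M=C+2U,
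\]
so that $\OPT=C+U+V$.
All jobs larger than $C$ lie in $Q$, so the limit $x=C$ gives
\begin{equation}\label{eq:F}
    F(\theta)\le\theta C+V\qquad\text{for every }\theta>0.
\end{equation}
The jobs outside $Q$ have average load at most $C$, and hence $\sum_ju_j\le\frac C2+U=\frac M2$.

Fix $\theta$, and let $L$ be the average load of the jobs that pass.
Each of them has $u_j=\frac{p_j}{2m}$, so their values $u_j$ sum to $\frac L2$.
It follows that $L\le M$ and, by Lemma~\ref{lem:filter}, that
\begin{equation}\label{eq:penalty}
    \text{the filter pays at most }\ F(\theta)+\frac{M-L}{2}\ \text{ in penalties.}
\end{equation}
By Observation~\ref{obs:list}, the makespan is at most $L+y(\theta)$.
The total cost is therefore at most $M+F(\theta)+y(\theta)$.

Let $D=\omega C+V-F(\omega)$, which is nonnegative by~\eqref{eq:F}.
Lemma~\ref{lem:filter} and $1+\rho\omega=\rho$ give
\begin{equation}\label{eq:slack}
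    \E\bigl[M+F(\theta)+y(\theta)\bigr]
    =C+2U+\rho(\omega C+V-D)
    =\rho\OPT-(\rho-2)U-\rho D.
\end{equation}
Since $\rho>2$, this is at most $\rho\OPT$.
\end{proof}

For a fixed $m\ge4$, we can keep the factor $\lambda=1-\frac1m$ from Observation~\ref{obs:list}.
Let $z$ solve $z=e^{-z/\lambda}$; then $z>\frac12$ because $e^{-2/3}>\frac12$.
If $\theta\in(0,z]$ has density proportional to $e^{\theta/\lambda}$, the same integration gives $\E[F+\lambda y]=\frac{F(z)}{1-z}$.
The expected cost is then at most $C+2U+\frac{zC+V}{1-z}\le\frac{\OPT}{1-z}$.
For example, $R_4<2.033$, which is below the ratio $2.05441$ of~\cite{seiden2000}.

\section{The Matching Lower Bound}\label{sec:lower}

The analysis above charges the average load and the largest size separately.
We now show that on many machines every algorithm can be made to pay for both.

\begin{theorem}\label{thm:lower}
For every $m\ge2$, we have
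\[
    R_m\ge\rho-\frac{33}{\log m},
\]
even if all jobs have size $1$.
In particular, $\sup_mR_m=\lim_{m\to\infty}R_m=\rho$.
\end{theorem}

Let $k=\lceil\log_6m\rceil$, so that $k3^{k-1}\le6^{k-1}<m$.
Let $a=1-e^{-\omega/k}$, so that $(1-a)^k=\omega$.
All jobs in this section have size $1$.

The \emph{prefix} consists of $k$ jobs with penalty $a$.
For $1\le i\le k$, the input $I_i$ consists of its first $i$ jobs.
For $1\le r\le k$, \emph{batch $r$} consists of $2N_r$ jobs with equal penalties that sum to $z_r$, where
\[
    N_r=k3^{r-1},\qquad z_r=\frac{4}{k+2-r}.
\]
The prefix and the batches $1,\ldots,r-1$ together contain exactly $N_r$ jobs.
The input $J_r$ consists of the prefix, the batches $1,\ldots,r$, and a \emph{closing batch} of $m-N_r\ge1$ jobs with penalty $2$.

On $I_i$ we may reject everything.
On $J_r$ we may reject batch $r$, which leaves exactly $m$ jobs.
Hence
\begin{equation}\label{eq:opt}
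    \OPT(I_i)\le ia,\qquad \OPT(J_r)\le1+z_r.
\end{equation}

To avoid makespan two on $J_r$, an online algorithm must reject a closing job or at least half of batch $r$.
In the second case it also pays for those jobs on $J_{r+1},\ldots,J_k$.
The following weights make this payment cancel the saving.

\begin{lemma}\label{lem:batches}
Let $\pi_r=\frac{2(k+1-r)}{k(k+1)}$, so that $\sum_{r=1}^k\pi_r=1$.
Fix a deterministic online algorithm, and let $c_r$ be its cost on $J_r$, not counting the penalties of prefix jobs.
Then
\[
    \sum_{r=1}^k\pi_rc_r\ge2
    \qquad\text{and}\qquad
    \sum_{r=1}^k\pi_r\OPT(J_r)\le1+\frac8k.
\]
\end{lemma}

\begin{proof}
The algorithm makes the same decisions about batch $r$ on all of $J_r,\ldots,J_k$.
Let $d_r=1$ if it rejects at least $N_r$ jobs of this batch, and $d_r=0$ otherwise.
It pays at least $d_rz_r/2$ for the batch.

On $J_r$, the makespan and the penalties of closing jobs add up to at least $2-d_r$.
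This is clear if a closing job is rejected.
Otherwise the makespan is at least $1$.
If moreover $d_r=0$, then more than $N_r+(m-N_r)=m$ jobs are accepted, and the makespan is at least $2$.
Thus
\[
    c_r\ge2-d_r+\sum_{i\le r}\frac{d_iz_i}{2}.
\]
For every $i$ we have
\[
    \frac{z_i}{2}\sum_{r\ge i}\pi_r
    =\frac{2}{k+2-i}\cdot\frac{(k+1-i)(k+2-i)}{k(k+1)}=\pi_i.
\]
So each $d_i$ cancels in the weighted sum, which proves the first inequality.
The second follows from~\eqref{eq:opt} and $\pi_rz_r\le\frac{8}{k(k+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give $I_i$ weight $a(1-a)^{i-1}$ and $J_r$ weight $\omega\pi_r$.
The inputs $I_i,\ldots,I_k$ have total weight $(1-a)^{i-1}-\omega$.
Hence the inputs that contain the $i$-th prefix job have total weight $(1-a)^{i-1}$.

Fix a deterministic online algorithm.
Let $t$ be the number of prefix jobs it rejects before it first accepts one, with $t=k$ if it accepts none.
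The penalties of these $t$ jobs contribute $\sum_{i\le t}a(1-a)^{i-1}=1-(1-a)^t$ to its weighted cost.
Its makespan is at least $1$ on $I_{t+1},\ldots,I_k$, which contributes at least $(1-a)^t-\omega$.
By Lemma~\ref{lem:batches}, the inputs $J_r$ contribute at least a further $2\omega$.
The weighted cost is thus at least $1+\omega$, whatever the value of $t$.

By~\eqref{eq:opt} and Lemma~\ref{lem:batches}, the weighted sum of the optima is at most
\[
    a\sum_{i=1}^k\bigl((1-a)^{i-1}-\omega\bigr)+\omega\Bigl(1+\frac8k\Bigr)
    =1-\omega ka+\frac{8\omega}{k}
    \le1-\omega^2+\frac5k.
\]
The last step uses $ka\ge\omega-\frac{\omega^2}{2k}$ and $\frac{\omega^3}{2}+8\omega<5$.
Since $\frac{1+\omega}{1-\omega^2}=\rho$, Observation~\ref{obs:averaging} yields
\[
    R_m\ge\frac{1+\omega}{1-\omega^2+5/k}
    \ge\rho-\frac{5\rho}{(1-\omega^2)k}
    \ge\rho-\frac{18}{k}
    \ge\rho-\frac{33}{\log m}.
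\]
Theorem~\ref{thm:upper} now gives the supremum and the limit.
\end{proof}

\section{The Rate of Convergence}\label{sec:rate}

The error term in Theorem~\ref{thm:lower} arises because there is room for only $O(\log m)$ batches.
An algorithm can exploit the same limitation, so this term has the right order.
We make no attempt to optimize its constant.

\begin{theorem}\label{thm:rate}
There is a constant $\gamma>0$ such that $R_m\le\rho-\frac{\gamma}{\log m}$ for all sufficiently large $m$.
\end{theorem}

We keep the filter, but occasionally replace list scheduling by one of two other procedures.
The first gains when a few jobs are noticeably larger than the optimal makespan.
The second gains when the jobs that pass but are rejected by the optimum have a small total penalty.
Set
\[
    s=\Bigl\lfloor\frac{10^{-20}m}{\log m}\Bigr\rfloor,\qquad
    \nu=\frac sm,\qquad
    \mu=10^6\nu,\qquad
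    \varepsilon=10^{12}\nu,
\]
and let $m$ be large enough that $s\ge1$.
Note that $\varepsilon\le10^{-8}/\log m$.
In the next two lemmas, $L$ and $P$ are the average load and the largest size of the jobs given to the procedure.

The procedure \textsc{Reserve} rejects nothing.
As in~\cite{bartal1995,albers1999}, it keeps some machines lightly loaded.
When job $j$ arrives, let $X_j$ be the larger of two numbers: the average load of the earlier jobs, and the $s$-th largest earlier size (zero if there are fewer than $s$ earlier jobs).
Call $j$ \emph{special} if $p_j>(1+\mu)X_j$.
A special job goes to a least loaded machine.
Every other job goes to the $(h+1)$-st least loaded machine, where $h=10^6s=\mu m$.

\begin{lemma}\label{lem:reserve}
The makespan of \textsc{Reserve} is at most $P+(1+2\mu)L$.
Suppose that for some $C>0$ we have $L\le(1+\nu)C$ and $P\ge(1+\varepsilon)C$, and that fewer than $s$ jobs are larger than $C$.
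Then the makespan is at most $P+(1-\frac\varepsilon2)C$.
\end{lemma}

\begin{proof}
The first claim follows from Observation~\ref{obs:list} and $\frac1{1-\mu}\le1+2\mu$.

For the second, note that $X_j$ is nondecreasing in $j$ and never exceeds $(1+\nu)C$.
Let $\ell_1\le\cdots\le\ell_m$ denote the current loads.
When job $j$ arrives, $\ell_{h+1}\le(1+2\mu)X_j$.
If $j$ is not special, it therefore brings its machine to a load of at most
\[
    (2+3\mu)X_j\le(2+6\mu)C\le P+(1-\varepsilon+6\mu)C\le P+\Bigl(1-\frac\varepsilon2\Bigr)C.
\]

It remains to show that each special job finds $\ell_1\le(1-\frac\varepsilon2)C$.
Let $X^{(t)}$ be the value of $X_j$ at the $t$-th special job.
The special jobs numbered $t,\ldots,t+s-1$ are all larger than $(1+\mu)X^{(t)}$, so $X^{(t+s)}\ge(1+\mu)X^{(t)}$ whenever both are defined.
For $t>h$, applying this $10^6$ times gives $X^{(t)}\ge(1+\varepsilon)X^{(t-h)}$.

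A job that is not special leaves $\ell_1,\ldots,\ell_h$ unchanged.
After a special job, the new $\ell_i$ is at most the old $\ell_{i+1}$, for each $i\le h$.
Hence the first $h$ special jobs find $\ell_1=0$.
For $t>h$, the value of $\ell_1$ found by special job $t$ is at most the value of $\ell_{h+1}$ found by special job $t-h$.
This is at most
\[
    (1+2\mu)X^{(t-h)}\le\frac{(1+2\mu)(1+\nu)}{1+\varepsilon}\,C
    \le\frac{1+4\mu}{1+\varepsilon}\,C\le\Bigl(1-\frac\varepsilon2\Bigr)C.\qedhere
\]
\end{proof}

The second procedure uses the algorithm M2 of Albers~\cite{albers1999} for online scheduling without rejection.
We need two facts about it: M2 is deterministic and $1.923$-competitive for every $m\ge2$, and it places every job on one of the $\lfloor m/2\rfloor+1$ least loaded machines.

The \emph{type} of a job is the pair $(\bar p,\bar w)$, where $\bar p$ is its size rounded down to an integer power of $1.01$, and $\bar w$ is its penalty rounded down to an integer power of $2$.
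The procedure \textsc{Hedge} rejects the first $\lfloor100\varepsilon\bar p/\bar w\rfloor$ jobs of each type $(\bar p,\bar w)$ and gives all other jobs to M2.

\begin{lemma}\label{lem:hedge}
Suppose that every job has $w_j>\frac{p_j}{2m}$.
Then \textsc{Hedge} pays at most $\frac{P}{1000}$ in penalties and has makespan at most $P+2L$.
Suppose further that for some $C>0$ we have $L\le(1+\nu)C$, and that some solution has makespan at most $C$ and total penalty at most $\varepsilon C$.
Then the makespan of \textsc{Hedge} is at most $1.95\,C$.
\end{lemma}

\begin{proof}
The rejected jobs of type $(\bar p,\bar w)$ cost at most $200\varepsilon\bar p$.
If there are any, then $\frac{\bar p}{4m}<\bar w\le\bar p$, which leaves at most $\log_2m+3\le2\log m$ values of $\bar w$ for each $\bar p$.
The distinct values of $\bar p$ sum to at most $101P$.
So the total penalty is at most $40400\,\varepsilon P\log m\le\frac P{1000}$.
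The bound $P+2L$ follows from Observation~\ref{obs:list}.

For the last claim, we build an offline schedule of the jobs given to M2.
Consider a type with $\bar p\ge\frac C{100}$.
The assumed solution rejects at most $\lfloor\varepsilon C/\bar w\rfloor\le\lfloor100\varepsilon\bar p/\bar w\rfloor$ jobs of this type, so it accepts at least as many of them as \textsc{Hedge} does.
Each such job given to M2 can thus take the place of a distinct accepted job of its own type.
Doing this for all these types gives makespan at most $1.01\,C$.

The remaining jobs have size at most $0.0101\,C$.
Adding them by list scheduling keeps the makespan at most $\max\{1.01\,C,\ L+0.0101\,C\}\le1.011\,C$.
Hence M2 has makespan at most $1.923\cdot1.011\,C<1.95\,C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\delta=\frac{\nu}{1000}$ and $q=10^{-12}$, so that $q\mu=\frac\delta{1000}$ and $q\varepsilon=1000\delta$.
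Algorithm $A_0$ runs the filter with the random price of Section~\ref{sec:warmup}.
Independently of the price, it chooses one procedure for all jobs that pass: \textsc{Reserve} with probability $q$, \textsc{Hedge} with probability $\delta$, and list scheduling otherwise.
These jobs have $v_j>0$, so they meet the first assumption of Lemma~\ref{lem:hedge}.

Fix an input, and take $C$, $Q$, $U$, $V$, $M$, and $D$ from the proof of Theorem~\ref{thm:upper}.
We first prove that
\begin{equation}\label{eq:A0}
    \E[\cost_{A_0}]\le(\rho+0.003\,\delta)\OPT-0.03\,\delta C.
\end{equation}

For a fixed $\theta$, write $y=y(\theta)$.
The jobs that pass have average load $L\le M$ and largest size $P\le y$.
Let $c_{\mathrm R}$ and $c_{\mathrm H}$ be the costs of \textsc{Reserve} and \textsc{Hedge} on them, and put
\[
    \Delta=q(c_{\mathrm R}-M-y)+\delta(c_{\mathrm H}-M-y).
\]
As $1-q-\delta\ge\frac12$, we have $\frac{M-L}2+(1-q-\delta)(L+y)\le(1-q-\delta)(M+y)$.
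By~\eqref{eq:penalty}, the expected cost of $A_0$ given $\theta$ is thus at most $M+F(\theta)+y+\Delta$.
Now~\eqref{eq:slack} gives
\begin{equation}\label{eq:Delta}
    \E[\cost_{A_0}]\le\rho\OPT-0.3(U+D)+\E[\Delta].
\end{equation}
The general bounds in Lemmas~\ref{lem:reserve} and~\ref{lem:hedge} show that
\begin{equation}\label{eq:general}
    q(c_{\mathrm R}-M-y)\le\frac{2\delta M}{1000},\qquad
    \delta(c_{\mathrm H}-M-y)\le\delta M+\frac{\delta y}{1000}.
\end{equation}
Also, $\E[y]\le\rho F(\omega)\le3\OPT$ by Lemma~\ref{lem:filter} and~\eqref{eq:F}.

Suppose first that $U+D\ge\frac{\nu C}2$.
Then $0.3(U+D)\ge100\,\delta C+0.1\,U$, while~\eqref{eq:general} gives $\E[\Delta]\le2\delta C+4\delta U+0.003\,\delta\OPT$.
Substituting into~\eqref{eq:Delta} proves~\eqref{eq:A0}.

Suppose now that $U+D<\frac{\nu C}2$.
Then $C>0$ and $C\le M<(1+\nu)C$.
A job that passes and is larger than $C$ belongs to $Q$ and has $u_j>\frac C{2m}$, so there are fewer than $\nu m=s$ such jobs.
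For each $\theta$ there are two cases.
\begin{itemize}
    \item If $P\ge(1+\varepsilon)C$, Lemma~\ref{lem:reserve} gives $c_{\mathrm R}\le y+M-\frac{\varepsilon C}2$.
    Together with~\eqref{eq:general}, this yields $\Delta\le-500\,\delta C+\delta M+\frac{\delta y}{1000}$.

    \item If $P<(1+\varepsilon)C$, use the limit $x=(1+\varepsilon)C$ in the definition of $F(\omega)$ to get
    \[
        \sum_{j\in Q:\;p_j\le x}v_j=V-T_n(x)\le V+\omega x-F(\omega)=\omega\varepsilon C+D.
    \]
    So the jobs of $Q$ that pass have total penalty at most $U+D+\omega\varepsilon C\le\varepsilon C$.
    Restricted to the jobs that pass, the optimal solution therefore meets the last assumption of Lemma~\ref{lem:hedge}, and $c_{\mathrm H}\le1.95\,C+\frac y{1000}$.
    Together with~\eqref{eq:general}, this yields $\Delta\le\frac{2\delta M}{1000}+\delta(0.95\,C-y)+\frac{\delta y}{1000}$.
\end{itemize}
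In both cases,
\[
    \Delta\le-0.04\,\delta C+\delta\max\{C-y,0\}+\frac{\delta y}{1000}.
\]
To bound the middle term, use the limit $y(\theta)$ in the definition of $F(\omega)$.
By~\eqref{eq:F},
\[
    \omega C+V-D=F(\omega)\le F(\theta)+(\omega-\theta)y(\theta)\le\theta C+V+(\omega-\theta)y(\theta),
\]
that is, $(\omega-\theta)(C-y(\theta))\le D$.
The density of $\theta$ is at most $\rho<3$, so $\theta>\omega-\sqrt\nu$ has probability at most $3\sqrt\nu$.
Hence
\[
    \E\bigl[\max\{C-y,0\}\bigr]\le3\sqrt\nu\,C+\frac{D}{\sqrt\nu}\le4\sqrt\nu\,C\le0.01\,C.
\]
Thus $\E[\Delta]\le-0.03\,\delta C+0.003\,\delta\OPT$, and~\eqref{eq:Delta} again proves~\eqref{eq:A0}.

The gain in~\eqref{eq:A0} is proportional to $C$, which may be much smaller than $\OPT$.
To cover such inputs, let $A_1$ run the filter with price $1$, followed by list scheduling.
Since $y(1)\le F(1)$, its cost is at most
\[
    M+2F(1)\le3C+2U+2V=2\OPT+C\le(\rho-0.3)\OPT+C.
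\]
The final algorithm runs $A_1$ with probability $\beta=0.02\,\delta$ and $A_0$ otherwise.
Its expected cost is at most
\[
    (\rho+0.003\,\delta-0.3\beta)\OPT+\bigl(\beta-0.03\,\delta(1-\beta)\bigr)C
    \le(\rho-0.003\,\delta)\OPT.
\]
As $\delta=\Theta(1/\log m)$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Randomization lowers the optimal asymptotic ratio of online scheduling with rejection from $1+\phi\approx2.61803$ to exactly $\frac1{1-\omega}\approx2.31023$.
One random price and list scheduling suffice to reach this value, and unit jobs suffice to show that it cannot be improved.
On $m$ machines the best possible further gain is of order $1/\log m$.
The exact values of $R_m$ for small $m$ remain open, as do the optimal asymptotic ratios when preemption is allowed.

\paragraph{AI Use Statement.}
The proofs and the text of this paper were produced by Claude, an AI system.

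\end{document}
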